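\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{TV between products and Gibbs measures, with explicit constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Smirnov's formula gives the total variation distance between two
product measures up to a factor of $2$, and that this factor is optimal. We then
drop independence: summed over disagreement clusters, the formula is accurate up
to a factor of $12/5$ for any two Gibbs measures on a common graph. A variant
keeps the optimal factor $2$ for Markov chains.
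\end{abstract}

\maketitle

\section{Main results}\label{results}

Fix a finite set $S$ and a graph $\Gamma$ on $\{1,\ldots,n\}$. A probability
measure $P$ on $S^n$ is \emph{Gibbs on $\Gamma$} if
\[
P(x)=\prod_K\varphi_K(x_K),\qquad \varphi_K\ge0,
\]
where $K$ runs over the cliques of $\Gamma$. If $\Gamma$ has no edges, these are
the product measures. If $\Gamma$ is a path, they are the laws of Markov chains,
not necessarily homogeneous in time.

Let $P,Q$ be Gibbs on $\Gamma$, and put
\[
\TV=\frac12\sum_x|P(x)-Q(x)|.
\]
The \emph{clusters} of a pair $x,y\in S^n$ are the connected components in
$\Gamma$ of the set $\{i:x_i\ne y_i\}$. For a cluster $C$, let $(x^C,y^C)$ be the
pair obtained by exchanging $x_i$ and $y_i$ for all $i\in C$. Draw $X\sim P$ and
$Y\sim Q$ independently. For each cluster $C$ of $(X,Y)$, define
\[
\theta_C=\frac12\left|\log\frac{P(X)Q(Y)}{P(X^C)Q(Y^C)}\right|\in[0,\infty],
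\qquad a_C=\tanh\theta_C,
\]
and put
\[
G=\sum_Ca_C^2 .
\]

Suppose that $\Gamma$ has no edges, $P=\bigotimes\mathrm{Ber}(p_i)$ and
$Q=\bigotimes\mathrm{Ber}(q_i)$. Then $\{i\}$ is a cluster with probability
$\lambda_i=p_i(1-q_i)+(1-p_i)q_i$, and in that event $a_{\{i\}}$ equals
$a_i:=|p_i-q_i|/\lambda_i$. In this case Smirnov~\cite{Smirnov} proved that
\[
c\,\E\min\{1,\sqrt G\}\le\TV\le\E\min\{1,\sqrt G\}
\]
for some unspecified absolute constant $c>0$. Our first theorem finds the best
$c$, over every alphabet.

\begin{theorem}\label{product}
If $\Gamma$ has no edges, so that $P,Q$ are arbitrary product measures, then
\[
\frac12\,\E\min\{1,\sqrt G\}\le\TV\le\E\min\{1,\sqrt G\}.
\]
\end{theorem}

Both constants are optimal, already for two Bernoulli coordinates:
\begin{equation}\label{example}
\begin{array}{c|c|c|c}
p&q&\TV&\E\min\{1,\sqrt G\}\\\hline
(\eps,0)&(0,\eps)&\eps&2\eps-\eps^2\\
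(\eps,\eps)&(0,0)&2\eps-\eps^2&2\eps-\eps^2
\end{array}
\end{equation}
The two rows differ only by exchanging $p_2$ and $q_2$. Letting $\eps\to0$, we
see that \emph{no} bounds depending only on the unordered pairs of marginals
$\{P_i,Q_i\}$ can be uniformly within a factor less than $2$ of each other. Thus
Theorem~\ref{product} is optimal among all bounds of this kind.

Our second theorem removes independence.

\begin{theorem}\label{gibbs}
For every graph $\Gamma$ and all Gibbs measures $P,Q$ on $\Gamma$,
\[
\frac5{12}\,\E\min\{1,\sqrt G\}\le\TV\le\E\min\{1,\sqrt G\}.
\]
\end{theorem}

There is no assumption on degrees, temperature or mixing. Hard constraints are
allowed, and they may differ for $P$ and $Q$. Partition functions cancel in
$\theta_C$. For example, take two Ising models on $\{-1,1\}^n$ with the same
couplings and with external fields $\xi,\xi'$. Then
\[
G=\sum_C\tanh^2\Bigl(\sum_{i\in C}(\xi_i-\xi_i')X_i\Bigr).
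\]

By \eqref{example}, the best lower constant in Theorem~\ref{gibbs} lies in
$[5/12,1/2]$. We do not determine it. For Markov chains we do reach $1/2$, with
the smaller quantity
\[
\Lambda=1-Be^{-\|\theta\|},\qquad\text{where}\quad
B=\prod_C\frac1{\cosh\theta_C},\quad
\|\theta\|=\Bigl(\sum_C\theta_C^2\Bigr)^{1/2}.
\]

\begin{theorem}\label{markov}
If $\Gamma$ is a path or has no edges, then
\[
\frac12\,\E\Lambda\le\TV\le\E\Lambda .
\]
\end{theorem}

These constants are optimal too, since $\E\Lambda=2\eps-\eps^2$ in both rows of
\eqref{example}, for either graph.

Theorem~\ref{markov} yields a sharp form of the integral formula
in~\cite{Smirnov}. The probability density
$w(t)=(4\pi t^3)^{-1/2}e^{-1/(4t)}$ on $(0,\infty)$ has Laplace transform
$e^{-\sqrt u}$. Hence, for Bernoulli products and
$\theta_i=\operatorname{artanh}a_i$,
\[
\E\Lambda=\int_0^\infty w(t)\Bigl(1-\prod_{i:\lambda_i>0}
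\bigl(1-\lambda_i+\lambda_i\sqrt{1-a_i^2}\,e^{-t\theta_i^2}\bigr)\Bigr)\,dt .
\]
This one-dimensional integral lies between $\TV$ and $2\TV$.

\smallskip
The problem of constant-factor bounds for Bernoulli products was posed by
Kontorovich~\cite{Kont}. It was solved by Smirnov~\cite{Smirnov} and,
independently, by Avital, Kontorovich, Vershynin and Zou~\cite{AKVZ}, who use a
different square function and allow arbitrary product measures. Both papers
leave a constant unspecified, and both rely on independence. Both formulas
depend only on the unordered pairs of marginals, so \eqref{example} applies to
them.

A separate line of work approximates $\TV$ algorithmically; see
\cite{FGJW,FLL,ABG} for products, \cite{FLL} for Markov chains, and
\cite{FLY,LY} for spin systems in tractable regimes. Theorem~\ref{gibbs} is a
structural estimate valid in all regimes. It does not assert that $X$ and $Y$
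can be sampled efficiently.

\smallskip
The upper bounds are proved in \S\,\ref{upper}. The inequality behind the lower
bounds is proved in \S\,\ref{lower}. The three theorems are deduced in
\S\S\,\ref{pf_product}--\ref{pf_markov}.

\smallskip
\textbf{Attribution.}
The comparison with $P\otimes Q$ and the reduction to symmetric Bernoulli pairs
come from~\cite{Smirnov}. Exchanging two samples on a disagreement cluster goes
back to van den Berg~\cite{vdB}; see also~\cite{vdBG}. The use of H\"older's
inequality in \S\,\ref{lower}, and the infinite product there, follow Haagerup's
proof of the Khintchine inequality~\cite{Haagerup}. The projection in
\S\,\ref{pf_gibbs} is analogous to the product test of Harrow and
Montanaro~\cite{HM}.

\section{The upper bound}\label{upper}

We may assume that all factors of $P$ and $Q$ are strictly positive. Indeed,
$\min\{1,\sqrt G\}$ and $\Lambda$ are bounded, and their values at $(x,y)$ are
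continuous in $(P,Q)$ wherever $P(x)Q(y)>0$. So their expectations are continuous
in $(P,Q)$. It suffices to add $\delta$ to every factor, renormalize, and let
$\delta\to0$.

Put
\[
\rho=\sqrt{PQ},\qquad F=\frac12\log\frac PQ,
\qquad\text{so that}\qquad P=\rho e^F,\quad Q=\rho e^{-F}.
\]
Call a function \emph{local} if it has the form $f(x)=\sum_Kf_K(x_K)$, summed
over cliques. Both $\log\rho$ and $F$ are local.

Fix $(x,y)$ and a sign $\eps_C=\pm1$ for each of its clusters. Let
$(x^\eps,y^\eps)$ be the result of exchanging $x$ and $y$ on all clusters with
$\eps_C=-1$. These pairs have the same clusters as $(x,y)$, and we call their set
the \emph{orbit} of $(x,y)$. The orbits partition $S^n\times S^n$. We write $\Av$
for the uniform average over the orbit.

\begin{lemma}\label{orbit}
If $f$ is local, then $f(x^\eps)+f(y^\eps)$ does not depend on $\eps$, and
\[
f(x^\eps)-f(y^\eps)=\sum_C\eps_C\bigl(f(x)-f(x^C)\bigr).
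\]
\end{lemma}

\begin{proof}
A clique $K$ meets at most one cluster. If it meets none, then
$x^\eps_K=y^\eps_K=x_K$. If it meets $C$, then $x$ and $y$ agree on
$K\setminus C$. So $(x^\eps_K,y^\eps_K)$ is $(x_K,y_K)$ for $\eps_C=1$, and is
$(y_K,x_K)$ for $\eps_C=-1$. Both claims therefore hold for each term $f_K$.
\end{proof}

By the lemma, $\rho(x)\rho(y)$ and $F(x)+F(y)$ are constant on each orbit. Since
\[
P(x)Q(y)=\rho(x)\rho(y)e^{F(x)-F(y)},
\]
the lemma also shows that $\theta_C=|F(x)-F(x^C)|$ and that this number is
constant on the orbit. Moreover, at a uniform point of the orbit, $F(x)-F(y)$ is
distributed as $\sum_C\eps_C\theta_C$ with independent uniform signs. In
particular, the orbit average of $P(x)Q(y)$ is $\rho(x)\rho(y)/B$. It follows
that, for every function $\Phi$ of $(x,y)$,
\begin{equation}\label{average}
\sum_{x,y}\rho(x)\rho(y)\Phi(x,y)=\E\bigl[B\,\Av\Phi\bigr].
\end{equation}

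\begin{lemma}\label{upper_lemma}
For every graph, $\TV\le\E\Lambda$ and $\Lambda\le\min\{1,\sqrt G\}$.
\end{lemma}

\begin{proof}
For fixed $x$, the sum over $y$ of $\min\{P(x)Q(y),Q(x)P(y)\}$ is at most
$\min\{P(x),Q(x)\}$. Together with \eqref{average} and Jensen's inequality, this
gives
\[
1-\TV\ge\sum_{x,y}\rho(x)\rho(y)e^{-|F(x)-F(y)|}
=\E\Bigl[B\,\Av e^{-|\sum_C\eps_C\theta_C|}\Bigr]
\ge\E\bigl[Be^{-\|\theta\|}\bigr].
\]
For the second claim, define $\Theta\ge0$ by $\cosh\Theta=1/B$. The function
$u\mapsto\cosh\sqrt u$ is convex, so
\[
\cosh\|\theta\|\le\Av\cosh\Bigl(\sum_C\eps_C\theta_C\Bigr)=\cosh\Theta .
\]
Therefore
\[
\Lambda\le1-\frac{e^{-\Theta}}{\cosh\Theta}=\tanh\Theta
=\Bigl(1-\prod_C(1-a_C^2)\Bigr)^{1/2}\le\min\{1,\sqrt G\}.\qedhere
\]
\end{proof}

This proves the upper bounds in all three theorems.

\section{The lower bound}\label{lower}

Let $T$ be a standard Cauchy variable, independent of everything else. Thus
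$\E e^{iTu}=e^{-|u|}$ for real $u$. For $\theta\ge0$, put
\[
\psi_\theta(t)=\frac{\cos(t\theta)}{\cosh\theta}.
\]

\begin{theorem}\label{key}
Let $\theta_1,\ldots,\theta_m\in[0,\infty)$, $a_j=\tanh\theta_j$ and
$\sigma^2=\sum_ja_j^2$. Then
\begin{align}
1-\E\prod_j\frac{1+\psi_{\theta_j}(T)}2&\ge\frac12\min\{1,\sigma\},\label{key1}\\
1-\E\prod_j\psi_{\theta_j}(T)&\ge\frac23\min\{1,\sigma\}.\label{key2}
\end{align}
\end{theorem}

We need two lemmas. Let $U$ be uniform on $[0,2\pi]$, and let $W=\cos^2(U/2)$.
Then $W$ has density $\pi^{-1}(y(1-y))^{-1/2}$ on $(0,1)$, and so do $1-W$ and
$\cos^2U$. For $s\ge1$ and $y\in[0,1]$, define
\begin{equation}\label{g}
g_s(y)=\frac{1-y^s}{1-y}=s\int_0^1(1-r+ry)^{s-1}\,dr .
\end{equation}
The integral shows that $g_s$ is nondecreasing, and that it is concave if
$s\le2$.

\begin{lemma}\label{arcsine}
For $s\ge1$ and $0<\gamma\le1$,
\[
\E g_s(W)\ge\sqrt s\,\max\Bigl\{1,\frac2{\sqrt\pi}e^{-1/(8s)}\Bigr\},
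\qquad
\E g_s(\gamma W)\ge\gamma^{(s-1)/3}\,\E g_s(W).
\]
\end{lemma}

\begin{proof}
Let $c_s=\E W^s$. Integration by parts gives
\[
\E g_s(W)=\frac2\pi\int_0^1(1-y^s)\,d\Bigl(\frac y{1-y}\Bigr)^{1/2}=2sc_s .
\]
By Wallis' formulas, $c_{s+1}=c_s(s+\frac12)/(s+1)$, and $R(s):=sc_s^2$ tends to
$1/\pi$ as $s\to\infty$. Hence $R(s+1)/R(s)=1+1/(4s(s+1))$, and
\[
R(s)=\frac1\pi\prod_{k\ge0}\Bigl(1+\frac1{4(s+k)(s+k+1)}\Bigr)^{-1}
\ge\frac1\pi e^{-1/(4s)}.
\]
The product increases with $s$, so also $R(s)\ge R(1)=1/4$. As
$2sc_s=2\sqrt{sR(s)}$, the first claim follows.

Next, $g_s'(y)=\ell(y)/(1-y)^2$, where
\[
\ell(y)=1-y^s-sy^{s-1}(1-y),\qquad \ell'(y)=-s(s-1)y^{s-2}(1-y).
\]
Since $\ell(y)=O((1-y)^2)$ near $1$, we may integrate by parts again:
\[
\E\bigl[Wg_s'(W)\bigr]
=\frac2{3\pi}\int_0^1\ell(y)\,d\Bigl(\frac y{1-y}\Bigr)^{3/2}
=\frac23s(s-1)c_s=\frac{s-1}3\,\E g_s(W).
\]
By \eqref{g}, the function $u\mapsto\E g_s(e^uW)$ on $(-\infty,0]$ is a mixture
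of log-convex functions, hence log-convex. We have just shown that its logarithm
has slope $(s-1)/3$ at $u=0$. The tangent line at $0$ gives the second claim.
\end{proof}

\begin{lemma}\label{single}
Let $0<\theta<\infty$ and $a=\tanh\theta$. Then
\begin{align}
1-\E\Bigl(\frac{1+\psi_\theta(T)}2\Bigr)^s&\ge\frac12\,a\sqrt s
&&\text{for }1\le s\le a^{-2},\label{single1}\\
1-\E|\psi_\theta(T)|^s&\ge\frac23\,a\sqrt s
&&\text{for }2\le s\le a^{-2}.\label{single2}
\end{align}
\end{lemma}

\begin{proof}
Let $b=1/\cosh\theta=\sqrt{1-a^2}$ and $b_0=\sqrt{1-1/s}$, so that $b\ge b_0$.
The law of $T\theta$ modulo $2\pi$ has Fourier coefficients $e^{-|k|\theta}$. Its
density with respect to the uniform law is therefore the Poisson kernel
\begin{equation}\label{poisson}
\frac{\sinh\theta}{\cosh\theta-\cos u}=\frac a{1-b\cos u}.
\end{equation}
Consequently, the left side of \eqref{single1} equals $\frac a2\,\E g_s(V)$,
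where
\[
V=\frac{1+b\cos U}2=\frac{1+b}2\,W+\frac{1-b}2\,(1-W).
\]
We must show that $\E g_s(V)\ge\sqrt s$. If $s\le2$, concavity and
Lemma~\ref{arcsine} give $\E g_s(V)\ge\E g_s(W)\ge\sqrt s$.

If $s\ge2$, we use $V\ge\gamma W$ with $\gamma=(1+b_0)/2$. Note that
\[
(s-1)\log\frac1\gamma\le\frac{b_0^2}{1-b_0^2}\cdot\frac{1-b_0}{1+b_0}
=\frac{b_0^2}{(1+b_0)^2}.
\]
So Lemma~\ref{arcsine} gives
\[
\E g_s(V)\ge\sqrt s\,\frac2{\sqrt\pi}\,e^{-\kappa(b_0)},\qquad
\kappa(z)=\frac{1-z^2}8+\frac{z^2}{3(1+z)^2}.
\]
Here $b_0\ge1/\sqrt2$, and $\kappa'(z)=-z/4+2z/(3(1+z)^3)$ is negative for
$z\ge1/\sqrt2$. Thus
\[
\kappa(b_0)\le\frac1{16}+\frac{(\sqrt2-1)^2}3=0.1196\ldots
<0.1207\ldots=\log\frac2{\sqrt\pi},
\]
which proves \eqref{single1}.

For \eqref{single2}, we average \eqref{poisson} over $u$ and $u+\pi$, and apply
Lemma~\ref{arcsine} with $s/2$ in place of $s$:
\[
1-\E|\psi_\theta(T)|^s=a\,\E g_{s/2}(b^2W)
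\ge a\sqrt{\frac{2s}\pi}\,e^{-1/(4s)}\Bigl(1-\frac1s\Bigr)^{(s-2)/6}.
\]
We have
\[
-(s-2)\log\Bigl(1-\frac1s\Bigr)
=1-\sum_{k\ge1}\Bigl(\frac2k-\frac1{k+1}\Bigr)s^{-k}\le1-\frac3{2s}.
\]
So the lower bound is at least $a\sqrt s\,\sqrt{2/\pi}\,e^{-1/6}$, and
$\sqrt{2/\pi}\,e^{-1/6}=0.675\ldots>2/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
We discard the indices with $\theta_j=0$ and assume that some index remains. Put
$\sigma_0=\min\{1,\sigma\}$ and $s_j=\sigma_0^2/a_j^2$. Then
\[
1\le s_j\le a_j^{-2},\qquad a_j\sqrt{s_j}=\sigma_0,\qquad s_j\le\sigma^2/a_j^2 .
\]
For random variables $V_j\in[0,1]$, H\"older's inequality with the exponents
$\sigma^2/a_j^2$ gives
\begin{equation}\label{holder}
\E\prod_jV_j\le\prod_j\Bigl(\E V_j^{\sigma^2/a_j^2}\Bigr)^{a_j^2/\sigma^2}
\le\max_j\E V_j^{s_j}.
\end{equation}
With $V_j=(1+\psi_{\theta_j}(T))/2$, this and \eqref{single1} prove
\eqref{key1}. If all $s_j\ge2$, then $V_j=|\psi_{\theta_j}(T)|$ and
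\eqref{single2} prove \eqref{key2}.

It remains to prove \eqref{key2} when some $a_k>\sigma_0/\sqrt2$. Consider the
probability measures on $\{-1,1\}^m$ given by
\[
R^\pm(\eps)=\prod_j\frac{e^{\pm\eps_j\theta_j}}{2\cosh\theta_j}
=\prod_j\frac{1\pm\eps_ja_j}2 .
\]
Expanding the cosines, we get
\[
\E\prod_j\psi_{\theta_j}(T)
=\sum_\eps\frac{e^{-|\sum_j\eps_j\theta_j|}}{\prod_j2\cosh\theta_j}
=\sum_\eps\min\{R^+(\eps),R^-(\eps)\}.
\]
So the left side of \eqref{key2} is the TV distance between $R^+$ and $R^-$. It
is at least the distance $a_k$ between their $k$-th marginals, and
$a_k>\frac23\sigma_0$.
\end{proof}

\section{Proof of Theorem~\ref{product}}\label{pf_product}

We begin with three facts that hold on every graph. For real $t$, put
\[
H(t)=\sum_x\rho(x)e^{itF(x)},\qquad
N(t)=\E\prod_C\frac{1+\psi_{\theta_C}(t)}2 .
\]
Since $\min\{P,Q\}=\rho e^{-|F|}$, Fourier inversion gives
\begin{equation}\label{cauchy}
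1-\TV=\E H(T)\le\E|H(T)| .
\end{equation}
By \eqref{average} with $\Phi=e^{it(F(x)-F(y))}$,
\begin{equation}\label{square}
|H(t)|^2=\E\prod_C\psi_{\theta_C}(t).
\end{equation}
Finally, Theorem~\ref{key}, applied conditionally on $(X,Y)$, gives
\begin{equation}\label{two_bounds}
1-\E N(T)\ge\frac12\,\E\min\{1,\sqrt G\},\qquad
1-\E|H(T)|^2\ge\frac23\,\E\min\{1,\sqrt G\}.
\end{equation}

Now let $\Gamma$ have no edges. Then $H=\prod_iH_i$, where $H_i$ is built from
the marginals $P_i,Q_i$. Let $\vartheta_i=\theta_{\{i\}}$ if $X_i\ne Y_i$, and
$\vartheta_i=0$ otherwise. The variables $\vartheta_i$ are independent, and
$|H_i(t)|^2=\E\psi_{\vartheta_i}(t)$ by \eqref{square} for one coordinate. Hence
\[
|H(t)|=\prod_i|H_i(t)|\le\prod_i\frac{1+|H_i(t)|^2}2
=\E\prod_i\frac{1+\psi_{\vartheta_i}(t)}2=N(t).
\]
By \eqref{cauchy} and \eqref{two_bounds},
\[
\TV\ge1-\E N(T)\ge\frac12\,\E\min\{1,\sqrt G\}.
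\]
The upper bound is Lemma~\ref{upper_lemma}. \qed

\section{Proof of Theorem~\ref{gibbs}}\label{pf_gibbs}

On a general graph, $H$ does not factor. We use the following substitute for the
inequality $|H|\le N$.

\begin{lemma}\label{projection}
For every graph and every real $t$,
\[
|H(t)|^2\le N(t)\,\frac{1+|H(t)|^2}2 .
\]
\end{lemma}

\begin{proof}
Let $h=|H(t)|$ and $z=(1+it)/2$. Consider the unit vectors
\[
u=\sqrt\rho\,e^{zF},\qquad v=\omega\sqrt\rho\,e^{-zF}
\]
in $\ell^2(S^n)$. We have $\langle u,v\rangle=\bar\omega H(t)$, and we choose the
constant $\omega$ of modulus $1$ so that $\langle u,v\rangle=h$.

The operator $\Av$ is the orthogonal projection of $\ell^2(S^n\times S^n)$ onto
the functions that are constant on orbits. By Lemma~\ref{orbit},
\[
\Av(u\otimes v)(x,y)=\omega\sqrt{\rho(x)\rho(y)}\,\prod_C\cosh(z\theta_C).
\]
Since $|\cosh(z\theta)|^2=\frac12(\cosh\theta+\cos t\theta)$, formula
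\eqref{average} shows that
\[
\|\Av(u\otimes v)\|^2=N(t).
\]

Again by Lemma~\ref{orbit}, the function $\zeta=u\otimes u+v\otimes v$ is
constant on orbits. It satisfies $\|\zeta\|^2=2+2h^2$ and
$\langle u\otimes v,\zeta\rangle=2h$. The Cauchy--Schwarz inequality now gives
\[
4h^2=|\langle\Av(u\otimes v),\zeta\rangle|^2\le N(t)\,(2+2h^2).\qedhere
\]
\end{proof}

The lemma and the AM--GM inequality yield
$|H|\le\frac12N+\frac14(1+|H|^2)$. Substituting this into \eqref{cauchy} and using
\eqref{two_bounds}, we obtain
\[
\TV\ge\frac12\bigl(1-\E N(T)\bigr)+\frac14\bigl(1-\E|H(T)|^2\bigr)
\ge\Bigl(\frac14+\frac16\Bigr)\E\min\{1,\sqrt G\}.
\]
Together with Lemma~\ref{upper_lemma}, this proves the theorem. \qed

\section{Proof of Theorem~\ref{markov}}\label{pf_markov}

If $\Gamma$ has no edges, the claim follows from Theorem~\ref{product} and
Lemma~\ref{upper_lemma}. For a path, the main step is a bound on the
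characteristic function of an additive functional of a Markov chain.

Let $Z_0,\ldots,Z_m$ be a Markov chain with finite state spaces and transition
matrices $M_0,\ldots,M_{m-1}$. Assume that there is only one state at time $0$
and only one at time $m$. Let $Z'$ be an independent copy. Fix real functions
$f_j$, and write $f_j(Z)=f_j(Z_j,Z_{j+1})$. An \emph{excursion} is an interval
$I=[k,l]$ between two consecutive times at which $Z$ and $Z'$ agree. Put
\[
\delta_I=\sum_{k\le j<l}\bigl(f_j(Z)-f_j(Z')\bigr).
\]

\begin{lemma}\label{excursions}
We have
\[
\Bigl|\E e^{i\sum_jf_j(Z)}\Bigr|\le\E\prod_I\frac{1+\cos\delta_I}2 .
\]
\end{lemma}

\begin{proof}
Denote the left side by $h$ and the right side by $p$. We use induction on $m$.
For $m=1$, both sides equal $1$.

Given the two paths, mark each excursion independently with probability
$(1-\cos\delta_I)/2$. Then $p$ is the probability that nothing is marked. Define
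\[
r_k(z)=\Bigl|\E\bigl[e^{i\sum_{j<k}f_j(Z)};\,Z_k=z\bigr]\Bigr|,\qquad
h_k(z)=\Bigl|\E\bigl[e^{i\sum_{j\ge k}f_j(Z)}\bigm|Z_k=z\bigr]\Bigr|,
\]
and $\eta_k=\sum_zr_k(z)$. Thus $\eta_0=1$ and $\eta_m=h$. The Markov property
and the triangle inequality give
\begin{equation}\label{triangle}
r_{k+1}\le r_kM_k,\qquad h_k\le M_kh_{k+1},\qquad h\le\langle r_k,h_k\rangle .
\end{equation}

Start the two chains from $(z,z')$ at time $k$. Let $A_k(z,z')$ be the
probability that some excursion beginning at a time $\ge k$ is marked. For
$z=z'$, let $e_k(z)$ be the probability that the excursion beginning at $k$ is
marked and no later one is. The matrices $A_k$ are symmetric, and
\begin{equation}\label{recursion}
A_k=M_kA_{k+1}M_k^{\mathsf T}+\operatorname{diag}(e_k),\qquad
A_0=1-p,\qquad A_m=0 .
\end{equation}
We claim that
\begin{equation}\label{future}
A_k(z,z')\le1-h_k(z')\qquad(1\le k\le m).
\end{equation}
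This is clear for $k=m$. For $k<m$ and $z=z'$, it is the induction hypothesis for
the shorter chain started from $z$. For $z\ne z'$, it follows from
\eqref{recursion}, \eqref{triangle} and the claim for $k+1$.

Exchanging the two paths on one excursion preserves their joint law and the
meeting points, and it changes the sign of the corresponding $\delta_I$. So, if
$\nu_k$ is the number of marked excursions contained in $[0,k]$, then
\begin{align*}
\E\bigl[(-1)^{\nu_k};\,Z_k=Z_k'=z\bigr]
&=\E\Bigl[\prod_{I\subset[0,k]}\cos\delta_I;\,Z_k=Z_k'=z\Bigr]\\
&=\E\Bigl[\prod_{I\subset[0,k]}e^{i\delta_I};\,Z_k=Z_k'=z\Bigr]=r_k(z)^2 .
\end{align*}
In particular, $\E(-1)^{\nu_m}=h^2$. Splitting this expectation according to the
starting point of the last marked excursion, we get
\begin{equation}\label{last}
h^2=p-\sum_{k<m}\sum_zr_k(z)^2e_k(z).
\end{equation}

Now let $\mathcal E_k=\langle r_k,A_kr_k\rangle$. Fix $k<m$, and abbreviate
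$\tilde r=r_kM_k$ and $r=r_{k+1}$. By \eqref{recursion} and symmetry,
\[
\mathcal E_k-\mathcal E_{k+1}-\sum_zr_k(z)^2e_k(z)
=\bigl\langle\tilde r-r,\,A_{k+1}(\tilde r+r)\bigr\rangle .
\]
The vector $\tilde r-r$ is nonnegative and has total mass $\eta_k-\eta_{k+1}$.
By \eqref{future} and \eqref{triangle}, each entry of $A_{k+1}(\tilde r+r)$ is at
most
\[
\langle1-h_{k+1},\,\tilde r+r\rangle\le\eta_k+\eta_{k+1}-2h .
\]
Hence
\[
\mathcal E_k-\mathcal E_{k+1}-\sum_zr_k(z)^2e_k(z)
\le(\eta_k-h)^2-(\eta_{k+1}-h)^2 .
\]
Summing over $k<m$ and using \eqref{last}, we obtain
$(1-p)-(p-h^2)\le(1-h)^2$, that is, $h\le p$.
\end{proof}

We also use Szarek's inequality~\cite{Szarek}: for real $u_j$ and independent
uniform signs $\eps_j$,
\[
\E\Bigl|\sum_j\eps_ju_j\Bigr|\ge\Bigl(\frac12\sum_ju_j^2\Bigr)^{1/2}.
\]

\begin{lemma}\label{szarek}
For every real vector $\theta=(\theta_j)$ with Euclidean norm $\|\theta\|$,
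\[
\E\prod_j\frac{1+\cos(T\theta_j)}2\le\frac{1+e^{-\|\theta\|}}2 .
\]
\end{lemma}

\begin{proof}
Let $x=\|\theta\|$, which we may assume positive. Let
$L=\frac12\bigl|\sum_j(\eps_j+\eps_j')\theta_j\bigr|$, with all signs independent
and uniform. Since $(1+\cos u)/2=\cos^2(u/2)$, the left side equals $\E e^{-L}$.
We have $\E L^2=x^2/2$, and $\E L\ge x/2$ by Szarek's inequality.

The function $\phi(y)=(1-e^{-y})/y=\int_0^1e^{-ry}\,dr$ is positive, decreasing
and convex. Its tangent at $x$ gives
\[
1-e^{-L}\ge\bigl(\phi(x)-x\phi'(x)\bigr)L+\phi'(x)L^2 .
\]
The coefficient of $L$ is positive. Taking expectations, we get
$1-\E e^{-L}\ge x\phi(x)/2=(1-e^{-x})/2$.
\end{proof}

Let $\Gamma$ be a path, and put $\beta=\sum_x\rho(x)\le1$. The measure
$\mu=\rho/\beta$ is Gibbs on $\Gamma$, so it is the law of a Markov chain. Write
$\E_\mu$ for expectation over a pair drawn from $\mu\otimes\mu$, and let
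$J=\E_\mu e^{-\|\theta\|}\le1$. By \eqref{average},
\[
\E\Lambda=1-\beta^2J .
\]

Add one deterministic state at each end of the chain, and apply
Lemma~\ref{excursions} to the local function $tF$. An excursion of length one has
$\delta_I=0$. The interiors of the other excursions are exactly the clusters $C$,
and for them $|\delta_I|=|t|\theta_C$. Thus
\[
|H(t)|\le\beta\,\E_\mu\prod_C\frac{1+\cos(t\theta_C)}2 .
\]
By \eqref{cauchy} and Lemma~\ref{szarek},
\[
1-\TV\le\frac{\beta(1+J)}2\le\frac{1+\beta^2J}2=1-\frac12\,\E\Lambda,
\]
where the middle inequality is equivalent to $(1-\beta)(1-\beta J)\ge0$. The
upper bound is Lemma~\ref{upper_lemma}. \qed

\end{document}
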